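\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[From Euclidean rigidity to global rigidity in normed spaces]{From Euclidean rigidity to global rigidity in all analytic normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bar-joint framework in a normed space is globally rigid if its edge lengths determine it up to isometry. For general analytic norms, sufficient conditions for this property have been confined to the plane. We prove a transfer principle that is valid for every analytic norm in every dimension: if a graph on more than $6d$ vertices is rigid in Euclidean space of dimension $6d$, then almost all of its frameworks are globally rigid in every $d$-dimensional analytic normed space. The linear dependence on $d$ is best possible. A sharper form of the principle yields an asymptotically optimal connectivity condition and the exact hitting time in the random graph process. We also address two conjectures of Dewar and Nixon. We disprove their conjecture on lateration graphs and find the correct threshold, and we prove their conjecture on complete graphs with $\lfloor(5d+1)/2\rfloor$ vertices in place of $2d+1$.
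\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite set of points in Euclidean space is determined up to isometry by its pairwise distances. For other norms this already fails for two points, since a segment can usually be turned in ways that no isometry of the space imitates. It is therefore not obvious which distances, or even how many points, are needed to pin a configuration down.

A bar-joint framework $(G,p)$ in a normed space $X$ consists of a finite simple graph $G=(V,E)$ and a placement $p:V\to X$. It is \emph{globally rigid} if every placement with the same edge lengths is the image of $p$ under an isometry of $X$. In the Euclidean space $\E^d$ there is a mature theory of this property, resting on stress matrices \cite{C2005,GHT,JJ}. We shall work in \emph{analytic} normed spaces, those whose norm is real analytic away from the origin. Throughout, $X$ is such a space, its dimension is $d\geq 2$, and the Euclidean norm is allowed. Following \cite{DN}, a graph is \emph{globally rigid in $X$} if it has a non-empty open set of globally rigid placements. We call it \emph{generically globally rigid in $X$} if this open set can be taken to have null complement.

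Local rigidity for non-Euclidean norms was introduced by Kitson and Power \cite{KP}. Dewar and Nixon \cite{DN} began the study of global rigidity. Using generalised rotations and reflections, they showed that complete graphs and $3$-lateration graphs on at least five vertices are globally rigid in every analytic normed plane. Dewar, Hewetson and Nixon \cite{DHN} went on to characterise the globally rigid graphs in these planes, and gave necessary conditions in higher dimensions. The sufficient conditions known for $d\geq3$ depend on the form of the norm. Sugiyama and Tanigawa \cite{ST} treat $\ell_q^d$ for even $q$, where the $q$-th power of the norm is a sum over coordinates, and Dewar \cite{Dpoly} treats polyhedral norms. Our main result needs no such structure, and no assumption on the isometry group.

\begin{thm}\label{thm:main}
If a graph on more than $6d$ vertices is rigid in $\E^{6d}$, then it is generically globally rigid in every $d$-dimensional analytic normed space.
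\end{thm}

Thus every sufficient condition for Euclidean rigidity is also one for global rigidity in all analytic normed spaces, at the price of a constant factor in the dimension. The number $6d$ cannot be lowered below $2d$, because $K_{2d}$ is rigid in $\E^{2d-1}$ and has too few edges to be globally rigid in $\ell_4^d$.

We in fact prove more (Theorem \ref{thm:transfer}). It is enough that $G$ be vertex-redundantly rigid in $\E^d$ itself after the removal of about $3d/2$ vertices of degree at least $6d$. It follows that every $(d^2+3d+1)$-connected graph is generically globally rigid in every $X$. It also follows that the random graph process becomes so exactly when its minimum degree reaches $d+1$. These statements extend Euclidean theorems of Vill\'anyi \cite{Vil} and of Lew, Nevo, Peled and Raz \cite{LNPR}; the second was known for $\ell_q^d$ with $q$ even \cite{ST}. For a general connectivity theorem concerning local rigidity in matroid families, see Garamv\"olgyi \cite{Gar}.

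A \emph{$k$-lateration graph} is built from $K_k$ by repeatedly adding a vertex of degree $k$. It was conjectured in \cite[Section 5.2]{DN} that complete graphs and $(d+1)$-lateration graphs are globally rigid in $X$ as soon as they have $2d+1$ vertices. Let $\gamma$ denote the dimension of the group of linear isometries of $X$.

\begin{thm}\label{thm:conj}
Let $X$ be a $d$-dimensional analytic normed space.
\begin{enumerate}[(i)]
\item If $n\geq\lfloor(5d+1)/2\rfloor$, then $K_n$ is generically globally rigid in $X$.
\item Every $(d+1)$-lateration graph on at least $\binom{d+1}{2}+2-\gamma$ vertices is generically globally rigid in $X$. If $\gamma=0$, then no smaller $(d+1)$-lateration graph is globally rigid in $X$.
\end{enumerate}
\end{thm}

Part (ii) shows that the conjecture on lateration graphs is false for every $d\geq3$, and supplies the correct threshold. Part (i) gives the conjectured bound when $d=2$. For $d\geq 3$ it falls short of that bound, by a factor of at most $5/4$.

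The link with Euclidean geometry is that any framework lying close to a line behaves, to first order, like a Euclidean one. If the graph is rigid in $\E^d$, the remaining motions are close to linear maps $A$, and the failure of $A$ to be an infinitesimal isometry is measured by a single function $K_A$. We show that each further vertex of degree about $4d$ forces a critical point on a function derived from $K_A$, and that $3d/2$ critical points are too many. The last step uses a stationarity argument from the theory of secant varieties \cite{Adl,BC}. To pass from local to global rigidity we prove a normed space version of a theorem of Tanigawa \cite{Tan}, by analytic continuation to infinity.

The paper is arranged as follows. Section \ref{sec:back} collects the background. Section \ref{sec:rigid} develops the tools for local rigidity and states the two central results, whose proofs are postponed to Section \ref{sec:tech}. The theorems on global rigidity are deduced in Section \ref{sec:global}. Section \ref{sec:conc} lists some problems that remain open.

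\section{Background}\label{sec:back}

\subsection{Generic properties}

A property of points of $\R^n$ is \emph{generic} if it holds outside a closed null set. A non-zero analytic function on a connected open set has a null zero set. In particular, a matrix with analytic entries has its maximal rank almost everywhere.

An analytic norm is determined by an analytic function on a compact sphere. Hence it is globally subanalytic, as is every set described from it by a first-order formula. We call such sets and maps \emph{definable}, and use the following standard facts \cite{vdDM}.
\begin{enumerate}[(D1)]
\item Definable sets have a dimension. It is preserved by closure and by definable bijections, and is not increased by definable maps. If all fibres of a surjective definable map have dimension $k$, then the dimension of its domain exceeds that of its image by $k$. A definable subset of $\R^n$ is null if and only if it has empty interior, if and only if its dimension is less than $n$.
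\item Suppose that for each $p$ in a non-empty open set there is $q$ with $(p,q)$ in a given definable set. Then $q$ can be chosen to be an analytic function of $p$ on a smaller open set.
\item A closed definable set of dimension at most $n-2$ does not disconnect $\R^n$.
\end{enumerate}
By (D1), a definable property that holds almost everywhere is generic. We write $|\cdot|$ for a fixed auxiliary norm on any finite-dimensional space.

\subsection{Analytic norms}

Put $F(x)=\frac12\|x\|^2$. For $x\neq 0$ let $\varphi_x=dF(x)\in X^*$ and $H_x=d^2F(x)$. We regard $H_x$ both as a symmetric bilinear form and as a map $X\to X^*$. Homogeneity gives
\begin{equation}\label{eq:euler}
\varphi_{tx}=t\varphi_x,\qquad H_{tx}=H_x,\qquad H_xx=\varphi_x,\qquad d^3F(x)(x,\cdot,\cdot)=0
\end{equation}
for all real $t\neq0$. The space $X$ is strictly convex \cite[Lemma 3.1]{DN}, so $x\mapsto\varphi_x$, with $\varphi_0=0$, is a homeomorphism onto $X^*$. By Sard's theorem $\det H_x$ is not identically zero. As $F$ is convex, $H_x$ is positive definite for generic $x$.

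For $A\in\End(X)$ define
\[
K_A(x)=\varphi_x(Ax),\qquad\text{and let}\qquad \g=\{A\in\End(X):K_A\equiv0\}.
\]
The function $K_A$ is analytic away from $0$ and homogeneous of degree $2$. The maps $e^{tA}$ are all isometries if and only if $K_A\equiv0$. So $\g$ is the Lie algebra of the linear isometry group, and $\dim\g=\gamma$. That group is compact and so preserves an inner product. Hence no non-zero element of $\g$ vanishes on a hyperplane. Every isometry of $X$ is affine, by the Mazur--Ulam theorem.

\subsection{Rigidity theoretic background}

The \emph{rigidity map} of $G=(V,E)$ is $f_G(p)=(F(p_v-p_w))_{vw\in E}$. Placements with the same image under $f_G$ are \emph{equivalent}, and placements related by an isometry are \emph{congruent}. Let $p$ be injective. A \emph{flex} of $(G,p)$ is an element $u\in X^V$ of the kernel of $df_G(p)$, that is, a solution of
\[
\varphi_{p_v-p_w}(u_v-u_w)=0\qquad(vw\in E).
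\]
It is \emph{trivial} if $u_v=Ap_v+a$ for some $A\in\g$ and $a\in X$. The framework is \emph{infinitesimally rigid} if all of its flexes are trivial. If $p$ affinely spans $X$, the trivial flexes form a space of dimension $d+\gamma$. A graph on at least $d+1$ vertices is \emph{rigid in $X$} if its generic placements are infinitesimally rigid. For this it suffices to find one placement whose space of flexes has dimension at most $d+\gamma$. A graph on at least $d+2$ vertices is \emph{vertex-redundantly rigid} if the deletion of any vertex leaves a rigid graph.

For generic $x,p_1,\dots,p_d$ the functionals $\varphi_{x-p_i}$ are linearly independent, so adding a vertex of degree at least $d$ preserves rigidity. Conversely a rigid graph has minimum degree at least $d$, since a trivial flex that vanishes at $d$ affinely independent points is zero. Consequently a vertex-redundantly rigid graph is rigid and has minimum degree at least $d+1$.

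We shall use the following published results.
\begin{enumerate}[(R1)]
\item If $G$ has at least $D+2$ vertices and is rigid in $\E^{D+1}$, then $G$ is vertex-redundantly rigid in $\E^D$. This follows from the coning theorem \cite{Whi}.
\item Every $d(d+1)$-connected graph is rigid in $\E^d$ \cite{Vil}.
\item For fixed $D$, asymptotically almost surely (a.a.s.) the random graph process becomes rigid in $\E^D$ when its minimum degree reaches $D$ \cite{LNPR}.
\item If $\gamma=0$ and a graph $G$ on at least two vertices is globally rigid in $X$, then $G-e$ is rigid in $X$ for every edge $e$ \cite[Section 3]{DHN}. In particular $|E|>d(|V|-1)$.
\end{enumerate}

\section{Rigidity in normed spaces}\label{sec:rigid}

\subsection{Frameworks close to a line}

Fix, for the rest of the paper, a unit vector $z$ for which $H_z$ is positive definite. Let $Y=\ker\varphi_z$, so that $X=\R z\oplus Y$ is an orthogonal decomposition for $H_z$. Set
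\[
\A=\{A\in\End(X):d^2K_A(z)=0\}.
\]
Then $\g\subseteq\A$ and $\dim\A\geq d^2-\binom{d+1}{2}=\binom d2$. By homogeneity, $K_A$ vanishes to order at least $3$ at $z$ for every $A\in\A$.

\begin{lem}\label{lem:line}
Let $G$ be minimally rigid in $\E^d$, with at least $d+1$ vertices. Let $t_v\in\R$ be distinct and $y_v\in Y$, and suppose that the points $t_vz+y_v$ are in general position and give an infinitesimally rigid framework in the Euclidean space $(X,H_z)$. Put $p^\eps_v=t_vz+\eps y_v$. Then the following hold in $X$ for all small $\eps>0$.
\begin{enumerate}[(i)]
\item The flexes of $(G,p^\eps)$ form a space of dimension $d+\binom d2$, and a flex that vanishes at $d$ vertices is zero.
\item The flexes are the maps $v\mapsto Ap_v^\eps+a+w^\eps_v(A)$ with $A\in\A$ and $a\in X$. Here $w^\eps$ is linear, vanishes on $\g$, and satisfies $|w^\eps(A)|=O(\eps^2)|A|$.
\end{enumerate}
\end{lem}

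\begin{proof}
For fixed $t\neq0$ and $y\in Y$ we have $\varphi_{tz+\eps y}=t\varphi_z+\eps H_zy+O(\eps^2)$. Hence, for $s\in\R$ and $b\in Y$,
\[
\eps^{-1}\varphi_{tz+\eps y}(\eps sz+b)=H_z(tz+y,\,sz+b)+O(\eps)(|s|+|b|).
\]
Write velocities as $u_v=\eps s_vz+b_v$ and divide each edge equation by $\eps$. The resulting matrix $R^\eps$ converges, as $\eps\to0$, to the Euclidean rigidity matrix of the points $t_vz+y_v$. The limit has independent rows, a kernel of dimension $d+\binom d2$, and no non-zero kernel vector that vanishes at $d$ vertices. These properties persist for small $\eps$, which proves (i). Moreover $R^\eps$ has a right inverse that is bounded uniformly in $\eps$.

Let $A\in\A$. On the edge $vv'$, the velocities $Ap^\eps+a$ produce the error $K_A(p^\eps_v-p^\eps_{v'})$. This is $O(\eps^3)|A|$, and is zero if $A\in\g$. The right inverse therefore gives a correction $w^\eps(A)$ with the stated properties. As the points $t_vz+y_v$ affinely span $X$, there is $c>0$ with $|Ap^\eps+a|\geq c\eps(|A|+|a|)$. So the map sending $(A,a)$ to the corrected flex is injective for small $\eps$. Since $\dim\A\geq\binom d2$, it is surjective by (i).
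\end{proof}

By semicontinuity of rank we obtain the following.

\begin{cor}\label{cor:line}
Let $G$ be rigid in $\E^d$, with at least $d+1$ vertices, and let $p$ be a generic placement in $X$. Then the flexes of $(G,p)$ form a space of dimension at most $d+\binom d2$, and a flex that vanishes at $d$ vertices is zero.
\end{cor}

\subsection{Vertices of degree \texorpdfstring{$d+1$}{d+1}}

\begin{lem}\label{lem:attach}
Let $p_0,\dots,p_d\in X$ be affinely independent and let $u_0,\dots,u_d\in X$. Suppose that for every $x$ in a non-empty open set there is $u\in X$ with $\varphi_{x-p_i}(u-u_i)=0$ for all $i$. Then $u_i=Ap_i+a$ for some $A\in\g$ and $a\in X$.
\end{lem}

\begin{proof}
We may assume that $p_0=u_0=0$, and write $u_i=Ap_i$ with $A\in\End(X)$. With $u=Ax+\tau$ the equations read $\varphi_{x-p_i}(\tau)+K_A(x-p_i)=0$. Put $\Psi(x)=(\varphi_x,K_A(x))\in X^*\oplus\R$. The $d+1$ vectors $\Psi(x-p_i)$ are then linearly dependent for $x$ in an open set. By analyticity this holds for all $x\notin\{p_0,\dots,p_d\}$.

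Take $x=\theta/s$, where $H_\theta$ is invertible. By homogeneity the vectors $\Psi(\theta-sp_i)$ are dependent. Subtracting the first from the others, dividing by $s$ and letting $s\to0$, we see that $\Psi(\theta),d\Psi(\theta)p_1,\dots,d\Psi(\theta)p_d$ are dependent. As $d\Psi(\theta)$ is injective, $\Psi(\theta)=d\Psi(\theta)y$ for some $y\in X$. The first component gives $H_\theta y=\varphi_\theta$, so $y=\theta$. The second then gives $K_A(\theta)=2K_A(\theta)$. Thus $K_A$ vanishes on a dense set, and $A\in\g$.
\end{proof}

\begin{prop}\label{prop:small}
Let $G$ be obtained from a graph that is rigid in $\E^d$, and has at least $d+1$ vertices, by successively adding $s$ vertices of degree at least $d+1$. If $s\geq\binom d2-\gamma$, then $G$ is rigid in $X$.
\end{prop}

\begin{proof}
Every intermediate graph is rigid in $\E^d$, so Corollary \ref{cor:line} applies to it. In particular a generic placement of the initial graph has at most $\binom d2-\gamma$ independent non-trivial flexes. When a vertex is added in generic position, each flex extends in at most one way. Suppose the current framework has a non-trivial flex $u$. Then $u$ is non-trivial on any $d+1$ neighbours of the next vertex, since otherwise its difference with a trivial flex would vanish at $d$ vertices. By Lemma \ref{lem:attach}, $u$ does not extend when the next vertex is generic. So each step lowers the dimension of the space of flexes until only trivial flexes remain.
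\end{proof}

\subsection{Critical points}

Proposition \ref{prop:small} uses quadratically many vertices. To reduce this to linearly many, each vertex has to impose about $d$ conditions. The following lemma will show that these conditions are sufficiently independent. Put
\[
\kappa=\left\lfloor\frac{3d-1}{2}\right\rfloor,
\]
and note that $d\leq\kappa\leq2d-1$. The first half of the proof is the stationarity argument of \AA dlandsvik \cite{Adl}, in the form given by Taveira Blomenhofer and Casarotti \cite{BC}. They conclude by using a group action, which we replace by condition \eqref{eq:restrict}.

\begin{lem}\label{lem:crit}
Let $\Omega\subseteq X\setminus\{0\}$ be a connected open cone. Let $\F$ be a finite-dimensional space of analytic functions on $\Omega$ that are positively homogeneous of degree $2$. Suppose that
\begin{equation}\label{eq:restrict}
\dim\F|_{W\cap\Omega}\leq d\dim W\qquad\text{for every linear subspace }W\subseteq X.
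\end{equation}
Then for almost all $(x_1,\dots,x_\kappa)\in\Omega^\kappa$, the only $f\in\F$ with $df(x_1)=\dots=df(x_\kappa)=0$ is $f=0$.
\end{lem}

\begin{proof}
Let $e(x)\in\F^*$ be evaluation at $x$, and let $T_x$ be the image of $de(x)$. Then $\dim T_x\leq d$, and $e(x)\in T_x$ by homogeneity. For almost all tuples the number
\[
a_k=\dim T_x-\dim\big(T_x\cap(T_{x_1}+\dots+T_{x_{k-1}})\big)
\]
takes the same value, and $d\geq a_1\geq a_2\geq\cdots$. If $a_k=0$, then $T_{x_1}+\dots+T_{x_{k-1}}$ contains almost all $e(x)$ and so equals $\F^*$. Thus $\sum_ka_k=\dim\F$, and we must show that the number $N$ of non-zero terms is at most $\kappa$. If these terms strictly decrease, then $N\leq d$. Otherwise let $j$ be maximal with $a_j=a_{j+1}>0$, and call this value $a$.

For $\mathbf x=(x_1,\dots,x_{j-1})$ put $\Sigma(\mathbf x)=T_{x_1}+\dots+T_{x_{j-1}}$. Since $a_j=a_{j+1}$, the space $T_x\cap\Sigma(\mathbf x)$ is almost always unchanged when one more point is appended to $\mathbf x$. It is therefore unchanged when one point of $\mathbf x$ is exchanged for another. Exchanging the points one at a time gives
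\begin{equation}\label{eq:stat}
T_x\cap\Sigma(\mathbf x)=T_x\cap\Sigma(\mathbf x')\qquad\text{for almost all }(x,\mathbf x,\mathbf x').
\end{equation}
Let $\Lambda$ be the space of all elements of $\F^*$ that lie in $\Sigma(\mathbf x)$ for almost all $\mathbf x$. Then $\Lambda\subseteq\Sigma(\mathbf x)$ for almost all $\mathbf x$. By \eqref{eq:stat} and Fubini's theorem, $T_x\cap\Lambda=T_x\cap\Sigma(\mathbf x)$ for almost all $(x,\mathbf x)$.

Let $\F_1\subseteq\F$ be the annihilator of $\Lambda$, and let $a'_k$ be the sequence defined by $\F_1$. We have just seen that $a'_1=a$. Also $a'_k=a_k$ for $k\geq j$, because $\Lambda\subseteq\Sigma(\mathbf x)$. By monotonicity $a'_1=\dots=a'_{j+1}=a$. There are $t=N-j-1$ further non-zero terms. They strictly decrease and are less than $a$, so $t\leq a-1$ and
\begin{equation}\label{eq:lower}
\dim\F_1\geq(j+1)a+\tfrac12t(t+1).
\end{equation}

The evaluation map $e_1:\Omega\to\F_1^*$ has maximal rank $a$. Choose a point $x$ where this rank is attained and $e_1(x)\neq0$. As $de_1(x)x=2e_1(x)$, there is an $a$-dimensional subspace $W\ni x$ on which $de_1(x)$ is injective. By the constant rank theorem, $e_1$ and $e_1|_W$ have the same image near $x$. So an element of $\F_1$ that vanishes on $W\cap\Omega$ vanishes near $x$, and hence everywhere. Now \eqref{eq:restrict} gives $\dim\F_1\leq ad$. Combining this with \eqref{eq:lower} and $t<a\leq d$, we obtain
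\[
N=j+1+t\leq d+t-\frac{t(t+1)}{2d}\leq d+\frac{d-1}{2}.\qedhere
\]
\end{proof}

The space $\{K_A:A\in\End(X)\}$ satisfies \eqref{eq:restrict}, because the restriction of $K_A$ to $W$ depends only on $A|_W$.

\subsection{Two sufficient conditions for rigidity}

We can now state our central results on local rigidity. Both are proved in Section \ref{sec:tech}.

\begin{thm}\label{thm:local}
Let $S$ be a set of at least $\kappa$ vertices of a graph $G$. Suppose that $G-S$ is rigid in $\E^d$ and that every vertex of $S$ has at least $4d-2$ neighbours outside $S$. Then $G$ is rigid in $X$.
\end{thm}

\begin{thm}\label{thm:clique}
If $n\geq d+\kappa$, then $K_n$ is rigid in $X$.
\end{thm}

\section{Global rigidity in analytic normed spaces}\label{sec:global}

\subsection{Locating a point from its distances}

Let $m\geq d+1$. For $p=(p_1,\dots,p_m)\in X^m$ define the proper map
\[
\alpha_p:X\to\R^m,\qquad x\mapsto(F(x-p_i))_{i=1}^m.
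\]
Let $S_p$ consist of $p_1,\dots,p_m$ and of all $x$ for which the functionals $\varphi_{x-p_i}$ do not span $X^*$. This set is closed, and $\alpha_p$ is an analytic immersion on its complement. We call $p$ \emph{good} if it affinely spans $X$ and $\dim S_p\leq d-2$.

\begin{lem}\label{lem:good}
A generic $p\in X^m$ is good. For generic $(p,x)$, the point $x$ is the only solution $y$ of $\alpha_p(y)=\alpha_p(x)$.
\end{lem}

\begin{proof}
The map $(x,p)\mapsto(x,\varphi_{x-p_1},\dots,\varphi_{x-p_m})$ is a definable bijection. The $m$-tuples that do not span $X^*$ form a set of codimension $m-d+1\geq2$. The first claim now follows from (D1).

For $x\neq y$, the points equidistant from $x$ and $y$ are the zeros of a non-zero analytic function on $X\setminus\{x,y\}$, so they form a set of dimension at most $d-1$. Hence the triples $(p,x,y)$ with $x\neq y$ and $\alpha_p(x)=\alpha_p(y)$ form a set of dimension at most $2d+(d-1)m$. This is less than $dm+d$, the dimension of the space of pairs $(p,x)$.
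\end{proof}

\begin{lem}\label{lem:continue}
Let $p,q\in X^m$ be good. If $\alpha_p(x)\in\alpha_q(X)$ for all $x$ in a non-empty open set, then $p$ and $q$ are congruent.
\end{lem}

\begin{proof}
Let $U$ be the complement of $S_p\cup\alpha_p^{-1}(\alpha_q(S_q))$. The set removed is closed, since $\alpha_q$ is proper. It has dimension at most $d-2$, since $\alpha_p$ has discrete fibres outside $S_p$. So $U$ is open, dense and, by (D3), connected. Let $U'\neq\emptyset$ be the interior of $\{x\in U:\alpha_p(x)\in\alpha_q(X)\}$.

Suppose that $x\in U$ lies in the closure of $U'$. The set $\alpha_q^{-1}(\alpha_p(x))$ is compact and avoids $S_q$, so it is finite. By properness, $\alpha_q(X)$ is therefore a finite union of analytic submanifolds near $\alpha_p(x)$. Their preimages under $\alpha_p$ are analytic subsets of a small ball about $x$, and their union has non-empty interior. So one of them is the whole ball, and $x\in U'$. Hence $U'=U$. As $\alpha_q(X)$ is closed, $\alpha_p(X)\subseteq\alpha_q(X)$.

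Translate so that $p_1=q_1=0$, and let $\theta$ be a unit vector. For each $R>0$ there is $y_R$ with $\|y_R-q_i\|=\|R\theta-p_i\|$ for all $i$. In particular $\|y_R\|=R$. Let $R\to\infty$ along a sequence for which $y_R/R$ converges to a unit vector $\theta'$. Then $\|R\theta-p_i\|-R\to-\varphi_\theta(p_i)$ and $\|y_R-q_i\|-R\to-\varphi_{\theta'}(q_i)$, so
\[
\varphi_\theta(p_i)=\varphi_{\theta'}(q_i)\qquad(1\leq i\leq m).
\]
The linear maps $P:\xi\mapsto(\xi(p_i))_i$ and $Q:\xi\mapsto(\xi(q_i))_i$ on $X^*$ are injective. We have shown that $P$ sends the unit sphere of $X^*$ into its image under $Q$. So $Q^{-1}P$ is a linear isometry of $X^*$. It is the adjoint of a linear isometry $C$ of $X$, and $p_i=Cq_i$ for all $i$.
\end{proof}

\subsection{Vertex-redundant rigidity}

We first check that placements equivalent to a generic placement are again generic.

\begin{lem}\label{lem:equiv}
Let $G=(V,E)$ be rigid in $X$, and let $Z\subseteq X^V$ be a definable null set that is invariant under isometries. For generic $p$, the placements equivalent to $p$ avoid $Z$ and form finitely many congruence classes.
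\end{lem}

\begin{proof}
Enlarge $Z$ so that it contains every placement that is not injective, affinely spanning and infinitesimally rigid. Let $r=d|V|-d-\gamma$ be the maximal rank of $f_G$. Consider a placement $q_0$ with non-zero edge lengths at which $f_G$ has rank $r$. By the constant rank theorem, $q_0$ has a neighbourhood on which the fibres of $f_G$ are connected manifolds of dimension $d+\gamma$. We call these local fibres. The congruence class of a placement outside $Z$ is a closed submanifold of the same dimension, so it contains the local fibre through that placement. Such local fibres are dense, and congruence is a closed relation. So every local fibre lies in one congruence class.

Suppose that the first claim fails. By (D1) and (D2) there is an analytic map $p\mapsto q(p)\in Z$, defined on an open set of placements outside $Z$, with $f_G\circ q=f_G$. Then $f_G$ has rank $r$ at each $q(p)$. Since $f_G\circ q$ has rank $r$, the image of $q$ meets an open set of local fibres. These all lie in $Z$, so $Z$ has interior, a contradiction.

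A rigid graph is connected, so the placements that are equivalent to $p$ and have a given vertex at the origin form a compact set. For generic $p$ this set is covered by local fibres, which gives the second claim.
\end{proof}

The next two results were proved for Euclidean spaces, in essentially this form, by Tanigawa \cite{Tan}.

\begin{prop}\label{prop:star}
Let $v$ be a vertex of $G$ of degree at least $d+1$, and suppose that $G-v$ is rigid in $X$. Let $p$ be generic and let $q$ be equivalent to $p$. Then $p$ and $q$ are congruent on $N(v)\cup\{v\}$.
\end{prop}

\begin{proof}
Write $p=(p',x)$, where $p'$ places $G-v$ and $x=p_v$. The assertion is a definable property of $p$, so it suffices to prove it for almost all $x$ when $p'$ is generic. By Lemmas \ref{lem:good} and \ref{lem:equiv}, the placements of $G-v$ equivalent to $p'$ are congruent to finitely many placements $q^1,\dots,q^l$, and all of these are good on $N(v)$. If $q^i$ is not congruent to $p'$ on $N(v)$, then by Lemma \ref{lem:continue} the set of $x$ for which $q^i$ extends to a placement equivalent to $(p',x)$ has empty interior. By (D1) this set is null. So for almost all $x$, every $q$ equivalent to $p$ agrees with $p$ on $N(v)$ after an isometry has been applied. Then $q_v=x$ by Lemma \ref{lem:good}.
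\end{proof}

\begin{thm}\label{thm:vr}
A graph that is vertex-redundantly rigid in $X$ is generically globally rigid in $X$.
\end{thm}

\begin{proof}
Let $G_1$ be the graph, and obtain $G_{j+1}$ from $G_j$ by joining all pairs of vertices with a common neighbour. Every $G_j$ is vertex-redundantly rigid, so Proposition \ref{prop:star} applies to each of its vertices. Hence, for generic $p$, a placement that is equivalent to $p$ for $G_j$ is also equivalent to $p$ for $G_{j+1}$. Eventually $G_j$ is complete, and one more application of Proposition \ref{prop:star} gives congruence on the whole vertex set.
\end{proof}

\subsection{Transfer from Euclidean space}

\begin{thm}\label{thm:transfer}
Let $S$ be a set of $\kappa+1$ vertices of a graph $G$. Suppose that $G-S$ is vertex-redundantly rigid in $\E^d$ and that every vertex of $S$ has at least $4d-1$ neighbours outside $S$. Then $G$ is generically globally rigid in every $d$-dimensional analytic normed space.
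\end{thm}

\begin{proof}
For every vertex $v$, the graph $G-v$ and the set $S\setminus\{v\}$ satisfy the hypotheses of Theorem \ref{thm:local}. Now apply Theorem \ref{thm:vr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be any set of $\kappa+1$ vertices. The graph has minimum degree at least $6d$, so each vertex of $S$ has at least $6d-\kappa\geq4d-1$ neighbours outside $S$. By (R1), $G-S$ is rigid in dimension $6d-\kappa-1\geq d+1$, and hence is vertex-redundantly rigid in $\E^d$. Theorem \ref{thm:transfer} applies.
\end{proof}

\begin{cor}
Every $(d^2+3d+1)$-connected graph is generically globally rigid in every $d$-dimensional analytic normed space.
\end{cor}

\begin{proof}
Deleting a set $S$ of $\kappa+1\leq2d$ vertices leaves a $(d(d+1)+1)$-connected graph, which is vertex-redundantly rigid in $\E^d$ by (R2). Each vertex of $S$ has at least $d^2+d+2\geq4d-1$ neighbours outside $S$.
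\end{proof}

The leading term cannot be improved, since connectivity $d(d+1)$ is needed in $\E^d$; see \cite{Vil}.

\begin{cor}
Fix $X$. The random graph process a.a.s.\ becomes rigid in $X$ exactly when its minimum degree reaches $d$. It a.a.s.\ becomes globally rigid in $X$, and generically so, exactly when its minimum degree reaches $d+1$.
\end{cor}

\begin{proof}
Let $k\in\{d,d+1\}$, and let $G$ be the graph of the process on $n$ vertices when its minimum degree first equals $k$. Fix in advance a set $S$ of $\kappa+1$ vertices. A.a.s.\ $G$ has maximum degree $O(\log n)$ and at most $\sqrt n$ vertices of degree at most $6d$; see \cite{Bol}. The law of $G$ is invariant under permutations of the vertices. So a.a.s.\ $S$ contains none of these vertices and none of their neighbours. Then $G-S$ has minimum degree at least $k$, and each vertex of $S$ has more than $4d$ neighbours outside $S$. The process restricted to the complement of $S$ is itself a random graph process, so $G-S$ is a.a.s.\ rigid in $\E^k$ by (R3). Now use Theorem \ref{thm:local} if $k=d$, and (R1) with Theorem \ref{thm:transfer} if $k=d+1$.

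It remains to see that a graph on at least $d+2$ vertices with a vertex $v$ of degree at most $d$ is not globally rigid. After adding edges we may assume that $v$ has degree $d$. Let $p$ be generic. The map $x\mapsto(F(x-p_w))_{w\in N(v)}$ from $X$ to $\R^d$ is proper and not surjective, so it has degree zero. As $p_v$ is a regular point, its image has a second preimage. Moving $v$ there gives an equivalent placement. It is not congruent to $p$, because the other vertices affinely span $X$.
\end{proof}

\subsection{Complete graphs and lateration graphs}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Part (i) follows from Theorems \ref{thm:clique} and \ref{thm:vr}, since $d+\kappa+1=\lfloor(5d+1)/2\rfloor$.

For (ii), let $G$ be a $(d+1)$-lateration graph with vertices $v_1,\dots,v_n$ in order of construction, and let $G_j$ be the subgraph induced by the first $j$ of them. Then $G$ has $d(n-1)+n-\binom{d+1}{2}-1$ edges, so the last assertion follows from (R4).

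Now suppose that $n\geq\binom{d+1}{2}+2-\gamma$. Then $G_{n-1}$ is rigid in $X$ by Proposition \ref{prop:small}. For $d+1\leq j\leq n-1$ let $T_j$ be the set of the $d+1$ neighbours of $v_{j+1}$ in $G_j$. Let $p$ be generic and let $q$ be equivalent to $p$. We show by downward induction that $p$ and $q$ are congruent on every $T_j$. For $j=n-1$ this is Proposition \ref{prop:star}.

Assume it for some $j\geq d+2$, and choose a set $T$ of $d$ vertices of $T_j\setminus\{v_j\}$. Form $G^*$ from $G_j$ by adding $\kappa$ new vertices, together with a complete graph on the union of $T$ and the new vertices. This complete graph is rigid by Theorem \ref{thm:clique}. As $G_{j-1}$ is rigid in $\E^d$, Corollary \ref{cor:line} shows that a generic flex of $G_{j-1}$ vanishing on $T$ is zero. So $G^*-v_j$ is rigid in $X$. Extend $p$ generically to the new vertices, and extend $q$ to them by an isometry taking $p|_T$ to $q|_T$. The two extensions are equivalent for $G^*$. By Proposition \ref{prop:star} they are congruent on the neighbourhood of $v_j$ in $G^*$, which is $T_{j-1}$.

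Since $T_{d+1}=\{v_1,\dots,v_{d+1}\}$, we may assume that $p$ and $q$ agree on these vertices. By Lemma \ref{lem:good} they then agree on $v_{d+2},\dots,v_n$ in turn.
\end{proof}

\section{Proof of Theorems \ref{thm:local} and \ref{thm:clique}}\label{sec:tech}

\subsection{Set up and notation}

For $A\in\End(X)$ and $\tau\in X$ put
\[
g_{A,\tau}(x)=K_A(x)+\varphi_x(\tau).
\]
If a vertex at $x$ has velocity $Ax+\tau$, and a neighbour at $x'$ has velocity $Ax'$, then the equation of the edge between them is $g_{A,\tau}(x-x')=0$. We write $\partial_z$ for the derivative in the direction $z$. Fix a complement $\A'$ of $\g$ in $\A$.

The proof of Theorem \ref{thm:local} has three steps, each of which fixes one small parameter. We first choose positions for the vertices of $S$. We then choose a Euclidean placement of $G-S$. Finally we flatten that placement towards the line $\R z$.

\subsection{Placing the vertices of \texorpdfstring{$S$}{S}}

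\begin{lem}\label{lem:points}
There are $x_1,\dots,x_\kappa\in X\setminus\R z$ with the following property. If $A\in\A'$ and $\tau_1,\dots,\tau_\kappa\in X$, and the functions $g_b=g_{A,\tau_b}$ satisfy
\begin{equation}\label{eq:two}
dg_b(x_b)=0,\qquad d\partial_zg_b(x_b)=0\qquad(1\leq b\leq\kappa),
\end{equation}
then $A=0$ and $\tau_1=\dots=\tau_\kappa=0$.
\end{lem}

\begin{proof}
For non-zero $A\in\A'$, the function $y\mapsto K_A(z+y)$ on $Y$ has a non-zero Taylor series at $0$, with no terms of degree less than $3$. By Gaussian elimination, $\A'$ has a basis $(A_l)$ for which the lowest homogeneous parts $h_l$ of these series are linearly independent. Let $k_l\geq3$ be the degree of $h_l$. On the cone $\Omega=\{tz+y:t>0,\ y\in Y\}$ define $f_l(tz+y)=t^{2-k_l}h_l(y)$. As $\rho\to0$,
\begin{equation}\label{eq:graded}
\rho^{-k_l}K_{A_l}(tz+\rho y)=f_l(tz+y)+O(\rho),
\end{equation}
locally uniformly in $(t,y)$ and with all derivatives.

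Let $\F$ be the span of the $f_l$. On any subspace $W$, the functions on the left of \eqref{eq:graded} span a space of dimension at most $d\dim W$. Rank cannot increase in a limit, so $\F$ satisfies \eqref{eq:restrict}. By Lemma \ref{lem:crit} and homogeneity, there are non-zero $y_1,\dots,y_\kappa\in Y$ such that no non-zero element of $\F$ is critical at all of the points $z+y_b$.

For $c=(c_l)$ put $f_c=\sum_lc_lf_l$. We claim that the linear map
\begin{equation}\label{eq:inj}
c\longmapsto\big(d\partial_zf_c(z+y_b)\big)_{b=1}^\kappa
\end{equation}
is injective. Indeed $\partial_zf_c=t^{-1}\tilde f$, where $\tilde f=\sum_l(2-k_l)c_lf_l\in\F$. The function $t^{-1}\tilde f$ is homogeneous of degree $1$, so it vanishes at each of its critical points, and these are therefore critical points of $\tilde f$. If $c$ is in the kernel, then $\tilde f=0$. Since every $k_l\neq2$, it follows that $c=0$.

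Take $x_b=z+\rho y_b$ with $\rho>0$ small, and suppose that \eqref{eq:two} holds for $A=\sum_lc_l\rho^{-k_l}A_l$. By \eqref{eq:graded} we have $dK_A(x_b)=O(\rho^{-1})|c|$. The first equation of \eqref{eq:two} is $dK_A(x_b)+H_{x_b}\tau_b=0$, and $H_{x_b}\to H_z$. So $\tau_b=O(\rho^{-1})|c|$. The second equation is
\[
d\partial_zK_A(x_b)+d^3F(x_b)(z,\tau_b,\cdot)=0.
\]
Evaluate it on $z$, and on $\rho y$ for $y$ in a basis of $Y$. By \eqref{eq:euler}, each argument $z$ of $d^3F(x_b)$ may be replaced by $-\rho y_b$. So in both cases the second term is $O(\rho^2)|\tau_b|=O(\rho)|c|$. By \eqref{eq:graded}, the first term is the value of $d\partial_zf_c(z+y_b)$ on $z$ or on $y$, up to $O(\rho)|c|$. Thus the image of $c$ under \eqref{eq:inj} is $O(\rho)|c|$. For small $\rho$ this forces $c=0$, and then every $\tau_b$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Adding edges, or vertices of degree at least $d$, preserves rigidity. So we may assume that $S=\{1,\dots,\kappa\}$, that $G_0=G-S$ is minimally rigid in $\E^d$, and that each $b\in S$ has a set $N_b$ of exactly $4d-2$ neighbours, all in $G_0$. Place $b$ at the point $x_b$ of Lemma \ref{lem:points}.

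Let $L_b$ be the space of all functions
\[
t\longmapsto g_{A,\tau}(x_b-tz)=\varphi_{x_b-tz}(Ax_b+\tau-tAz)\qquad(A\in\End(X),\ \tau\in X).
\]
They are analytic on $\R$, as $x_b\notin\R z$. Each depends only on the two vectors $Ax_b+\tau$ and $Az$, so $\dim L_b\leq2d$. Choose a basis $(\psi_k)_{k\in I_b}$ of $L_b$, indexed by distinct non-negative integers, with $\psi_k(t)=t^k+O(t^{k+1})$. Let $\eta_1,\dots,\eta_{d-1}$ be a basis of $Y^*$.

Choose $t_v\in\R$ and $y_v\in Y$ generically for the vertices $v$ of $G_0$. Then the hypotheses of Lemma \ref{lem:line} hold. Moreover, for each $b$ the vectors
\begin{equation}\label{eq:vand}
(t_i^k)_{i}\quad(k\in I_b),\qquad(\eta_j(y_i))_{i},\quad(t_i\eta_j(y_i))_{i}\quad(1\leq j\leq d-1)
\end{equation}
are linearly independent in $\R^{N_b}$. To see this, note that there are at most $4d-2$ of them. If the $t_i$ are distinct and positive, and $\eta_j(y_i)=t_i^{M+2j}$ with $M$ large, they are independent columns of a generalised Vandermonde matrix. So they are independent generically.

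For $\sigma>0$ let $\Lambda_b^\sigma$ be the space of all $\lambda\in\R^{N_b}$ such that $\sum_i\lambda_i\psi(\sigma t_i)=0$ for every $\psi\in L_b$. As before, write $g_b=g_{A,\tau_b}$.

\begin{lem}\label{lem:system}
For small $\sigma>0$, the only solution $(A,\tau)\in\A'\times X^\kappa$ of the system
\begin{align}
g_b(x_b-\sigma t_iz)&=0&&(b\in S,\ i\in N_b),\label{eq:zero}\\
\sum_{i\in N_b}\lambda_i\,dg_b(x_b-\sigma t_iz)(y_i)&=0&&(b\in S,\ \lambda\in\Lambda^\sigma_b)\label{eq:first}
\end{align}
is zero.
\end{lem}

\begin{proof}
As $\sigma\to0$ we have $\sigma^{-k}\psi_k(\sigma t_i)\to t_i^k$. So the vectors \eqref{eq:vand} remain uniformly independent when $(t_i^k)_i$ is replaced by $(\sigma^{-k}\psi_k(\sigma t_i))_i$. This has two consequences.

First, an element of $L_b$ that vanishes at all of the points $\sigma t_i$ is zero. So \eqref{eq:zero} implies that $g_b$ vanishes on the line $x_b+\R z$, and hence $\partial_zg_b(x_b)=\partial_z^2g_b(x_b)=0$.

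Second, for any $y',y''\in Y$ there is $\lambda\in\Lambda_b^\sigma$, bounded as $\sigma\to0$, with $\sum_i\lambda_iy_i=y'$ and $\sum_i\lambda_it_iy_i=y''$. By Taylor's theorem, \eqref{eq:first} then reads
\[
dg_b(x_b)(y')-\sigma\,d\partial_zg_b(x_b)(y'')=O(\sigma^2)|(A,\tau)|.
\]
Take $y''=0$ and $y'=0$ in turn. Together with the first consequence, this shows that $dg_b(x_b)$ and $d\partial_zg_b(x_b)$ are $O(\sigma)|(A,\tau)|$ for every $b$. By Lemma \ref{lem:points}, these quantities are the components of an injective linear function of $(A,\tau)$, which does not depend on $\sigma$. Hence $(A,\tau)=0$ for small $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Fix $\sigma$ as in Lemma \ref{lem:system}. Euclidean infinitesimal rigidity is invariant under invertible linear maps, so Lemma \ref{lem:line} applies to the placement $p^\eps_v=\sigma t_vz+\eps y_v$ of $G_0$. Consider a flex of the resulting placement of $G$. After subtracting a trivial flex, we may assume that it equals $Ap^\eps_v+w^\eps_v(A)$ on $G_0$, with $A\in\A'$. Write the velocity of $b\in S$ as $Ax_b+\tau_b$. The equation of the edge $bi$ gives
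\[
g_b(x_b-\sigma t_iz-\eps y_i)=O(\eps^2)|A|,
\]
and therefore
\[
g_b(x_b-\sigma t_iz)-\eps\,dg_b(x_b-\sigma t_iz)(y_i)=O(\eps^2)|(A,\tau)|.
\]
So the left side of \eqref{eq:zero} is $O(\eps)|(A,\tau)|$. Now take $\lambda$ in a fixed basis of $\Lambda_b^\sigma$, multiply by $\lambda_i$ and sum over $i\in N_b$. The first terms cancel exactly. After division by $\eps$, the left side of \eqref{eq:first} is also $O(\eps)|(A,\tau)|$. By Lemma \ref{lem:system}, $(A,\tau)=0$ when $\eps$ is small. So every flex is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clique}}

It suffices to treat $n=d+\kappa$. We repeatedly use the following principle. If a family of homogeneous linear systems converges, after row operations, to a system with a $k$-dimensional solution space, then the systems close to the limit have solution spaces of dimension at most $k$.

Let $M=\kappa-1\geq d-1$. Take a basis $\eta_1,\dots,\eta_d$ of $X$, and points $\theta_1,\dots,\theta_M$ at which $H$ is invertible. For $R$ large and $\eps$ small, place the $n$ vertices at
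\[
0,\qquad\eps R^j\eta_j\quad(1\leq j\leq d),\qquad x_b=R^b\theta_b\quad(1\leq b\leq M).
\]
A flex that vanishes at the first vertex is given by a linear map $A$ on the first $d+1$ points, and by $Ax_b+R^b\tau_b$ at $x_b$. We must choose the parameters so that the solutions $(A,\tau)$ form a space of dimension at most $\gamma$. Put $g_b=g_{A,\tau_b}$.

\smallskip
\emph{The limit $\eps\to0$.} The $d+1$ edges from $x_b$ to the first $d+1$ points give, in the limit, $g_b(\theta_b)=0$ and $dg_b(\theta_b)=0$. The second equation says that
\[
\tau_b=-H_{\theta_b}^{-1}dK_A(\theta_b),
\]
and we use it to eliminate $\tau_b$. Then $g_b(\theta_b)=-K_A(\theta_b)$ by \eqref{eq:euler}, so the first equation becomes $K_A(\theta_b)=0$. After scaling, the equations of the other edges do not involve $\eps$.

\smallskip
\emph{The limit $R\to\infty$.} The edges among the first $d+1$ points give $K_A(\eta_j)=0$ and $K_A(\eta_j-R^{i-j}\eta_i)=0$ for $i<j$. In the limit they give
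\begin{equation}\label{eq:inner}
dK_A(\eta_j)(\eta_i)=0\qquad(1\leq i\leq j\leq d),
\end{equation}
where the case $i=j$ is the equation $K_A(\eta_j)=0$. For $b<c$ put $s=R^{b-c}$. The edge between $x_b$ and $x_c$ gives
\[
g_c(\theta_c-s\theta_b)-s\,\varphi_{\theta_c-s\theta_b}(\tau_b)=0.
\]
Subtract the equation $g_c(\theta_c)=0$ and divide by $s$. Since $dg_c(\theta_c)=0$, the limit is $\varphi_{\theta_c}(\tau_b)=0$. We thus obtain
\begin{equation}\label{eq:outer}
dK_A(\theta_b)\big(H_{\theta_b}^{-1}\varphi_{\theta_c}\big)=0\qquad(1\leq b\leq c\leq M),
\end{equation}
where the case $b=c$ is the equation $K_A(\theta_b)=0$.

\smallskip
\emph{Merging the two systems.} Choose $\theta_1,\dots,\theta_M,\eta_d$ generically. For $b\leq M-d+1$ the functionals $\varphi_{\theta_c}$ with $c\geq b$ span $X^*$, so \eqref{eq:outer} says that $dK_A(\theta_b)=0$. Denote the last $d-1$ of the points $\theta_b$, in order, by $\zeta_1,\dots,\zeta_{d-1}$. For each $j\leq d-1$, the vectors
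\begin{equation}\label{eq:basis}
\zeta_1,\dots,\zeta_j,\quad H_{\zeta_j}^{-1}\varphi_{\zeta_{j+1}},\dots,H_{\zeta_j}^{-1}\varphi_{\zeta_{d-1}}
\end{equation}
are linearly independent. By analyticity it is enough to check this for one choice of the $\zeta_c$. If $\zeta_c=z+\rho y_c$, with $(y_c)$ a basis of $Y$, then $H_{\zeta_j}^{-1}\varphi_{\zeta_c}=\zeta_c+O(\rho^2)$, and independence follows for small $\rho$.

Let $\xi_j$ complete \eqref{eq:basis} to a basis. Put $\eta_j=\zeta_j+\delta\xi_j$ for $j\leq d-1$, and let $\delta\to0$. Replace the equation $K_A(\eta_j)=0$ by $(K_A(\eta_j)-K_A(\zeta_j))/\delta=0$, whose limit is $dK_A(\zeta_j)(\xi_j)=0$. In the limit, \eqref{eq:inner} and \eqref{eq:outer} also say that $dK_A(\zeta_j)$ vanishes on the vectors \eqref{eq:basis}. So $dK_A(\zeta_j)=0$. Finally, \eqref{eq:inner} with $j=d$ gives $dK_A(\eta_d)=0$.

The limiting system therefore says that $K_A$ is critical at the $\kappa$ generic points $\theta_1,\dots,\theta_M,\eta_d$. By Lemma \ref{lem:crit} its solution space is $\g$. Choosing $\delta$ small, then $R$ large, then $\eps$ small, we obtain a placement of $K_n$ whose space of flexes has dimension at most $d+\gamma$. \qed

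\section{Concluding remarks}\label{sec:conc}

\noindent\textbf{1. Complete graphs.} For $d\geq3$ we have not proved the conjecture of \cite{DN} that $K_{2d+1}$ is globally rigid in every $d$-dimensional analytic normed space. The proof of Theorem \ref{thm:clique} shows that $K_{d+k}$ is rigid whenever $k\geq d$ and $k$ generic critical points force $K_A\equiv0$. By Theorem \ref{thm:vr}, the conjecture would follow if $k=d$ always sufficed. This asks whether the $d$-th secant variety of $\{\varphi_x\otimes x:x\in X\}$ fills its linear span. The rigidity of $K_{2d}$ is known for $\ell_q^d$ \cite{DKN}.

\medskip

\noindent\textbf{2. The Euclidean dimension.} We have not tried to optimise the constant in Theorem \ref{thm:main}. It would be interesting to know whether rigidity in $\E^{2d}$ is enough for graphs on more than $2d$ vertices. This would be best possible, and would contain the conjecture on complete graphs.

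\medskip

\noindent\textbf{3. A characterisation.} Our conditions are sufficient but not necessary. Suppose that $X$ has finitely many linear isometries. By \cite{DHN}, a globally rigid graph is then $2$-connected and remains rigid after the deletion of any edge. By Theorem \ref{thm:vr}, a graph that remains rigid after the deletion of any vertex is generically globally rigid. We do not know exactly where between these two conditions global rigidity lies when $d\geq3$.

\end{document}
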